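# Non-constructible simplicial $d$-balls with $d+5$ vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all sufficiently large $d$ we construct a non-constructible simplicial $d$-ball with $d+5$ vertices that has no linear embedding in $\mathbb R^d$. Every $d$-ball with at most $d+3$ vertices is constructible, so this is within one vertex of optimal. The best previous bounds were $d+9$ for non-constructible, non-realizable balls, $d+8$ for non-constructible balls, and $d+6$ for non-shellable balls.

## 1. Introduction

A pure $d$-complex is *constructible* if it is a simplex, or the union of two constructible $d$-complexes whose intersection is a constructible $(d-1)$-complex. Vertex-decomposable complexes are shellable, and shellable complexes are constructible. All balls below are simplicial PL balls.

To our knowledge, the best previous results on the number of vertices are the following, each valid for $d\ge3$.

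* Lutz [L1], using the knot obstruction of Hachimori and Ziegler [HZ], found non-constructible $d$-balls with $d+9$ vertices and no linear embedding in $\mathbb R^d$. He also found non-constructible $d$-spheres with $d+10$ vertices.
* Durhuus and Pavelka [DP] recently found an 11-vertex 3-ball that is not locally constructible, hence not constructible [BZ]. Its iterated cones are non-constructible $d$-balls with $d+8$ vertices.
* There are non-shellable $d$-balls with $d+6$ vertices [L2]. These examples are constructible.
* Every $d$-ball with at most $d+3$ vertices is vertex-decomposable (Klee and Kleinschmidt [KK]).

**Theorem.** *There is $d_0$ such that the following hold for every $d\ge d_0$.*

**(a)** *There is a non-constructible $d$-ball with $d+5$ vertices that has no linear embedding in $\mathbb R^d$.*

**(b)** *There is a non-constructible $d$-ball with $d+5$ vertices that lies in the boundary complex of a simplicial $(d+1)$-polytope with the same vertices, and whose facets cannot be partitioned into two $d$-balls. In particular, it is strongly non-shellable.*

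Thus, for large $d$, the least number of vertices of a non-constructible $d$-ball is $d+4$ or $d+5$, and the same holds for non-shellable balls. We do not decide between the two values. Our $d_0$ is large and is not computed, and we do not improve the bound for spheres.

The proof uses neither knots nor computer search. By Gale duality, facets correspond to tetrahedra cut out by half-spaces in $\mathbb R^3$. We build local configurations that force certain long tetrahedra, called needles, onto the same side of any decomposition. We then place these configurations at the points of a grid, linked by needles along the grid lines. The idea of perturbing a periodic plane arrangement differently at different points, consistently along lines where three planes meet, comes from Liu's counterexample to the extension space conjecture [Liu].

We use the following standard facts.

* Balls and constructible complexes are Cohen–Macaulay, and all links in a Cohen–Macaulay complex are strongly connected [Bj, §11].
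* A shellable proper $d$-dimensional subcomplex of a PL $d$-sphere is a ball [Bj, §11].
* The closed complement of a $d$-ball in a PL $d$-sphere is a ball (Newman's theorem [RS, Cor. 3.13]).

## 2. Balls from half-spaces

### Colourings

Let $X$ be a family of 4-subsets of a finite set $E$. Let $K(X)$ be the complex with facets $E\setminus T$ for $T\in X$. Its dimension is $|E|-5$. We write $T+i$ for $T\cup\{i\}$.

Two 4-sets are *adjacent* if they share three elements. Call $X$ *convex* if any $T,T'\in X$ are joined by a path in $X$ consisting of subsets of $T\cup T'$. If $K(X)$ is Cohen–Macaulay, then $X$ is convex, because the link of $E\setminus(T\cup T')$ is strongly connected.

A *colouring* of $X$ is a pair of disjoint convex subfamilies, red and blue, whose union is convex. Some members of $X$ may stay uncoloured. A colouring restricts to a colouring of the members contained in any given subset of $E$.

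A subfamily $\mathcal Q\subseteq X$ with at least two members is *inseparable* if every colouring that colours all of $\mathcal Q$ is constant on $\mathcal Q$.

**Lemma 1.** *If $X$ has an inseparable subfamily $\mathcal Q$, then $K(X)$ is not constructible.*

*Proof.* Otherwise, choose a minimal $Y$ with $\mathcal Q\subseteq Y\subseteq X$ and $K(Y)$ constructible. Since $K(Y)$ is not a simplex, $Y$ is partitioned into two smaller families with constructible complexes. This partition is a colouring. So one part contains $\mathcal Q$, contradicting minimality. ∎

### Arrangements

An *arrangement* is a finite family $f=(f_i)_{i\in E}$ of affine functions on $\mathbb R^3$. We write $\nu_i$ for the gradient of $f_i$. Different labels may carry the same function. We often use one letter for a label and its function.

For $W\subseteq E$, put
$$P(W)=\{q: f_i(q)\ge0\text{ for all }i\in W\}.$$

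A 4-set $T$ is a *circuit* if $0$ lies in the interior of the convex hull of its gradients. There are then unique $\mu_i>0$, $i\in T$, with $\sum\mu_i=1$ and $\sum\mu_i\nu_i=0$. The constant $\sum\mu_if_i$ is the *depth* of $T$.

The set $P(T)$ is a solid tetrahedron if the depth is positive, and is empty if the depth is negative. We call circuits of positive depth *tetrahedra* and denote their family by $X(f)$. Two tetrahedra $T,T'$ are *apart* if $P(T\cup T')=\emptyset$.

These notions are unchanged when functions are multiplied by positive constants. Being a circuit of positive or negative depth persists under small perturbations. So does the condition $P(W)=\emptyset$, provided the gradients of $W$ positively span $\mathbb R^3$. In particular, being apart persists.

Call $f$ *admissible* if $0$ is not in the convex hull of three or fewer gradients. Suppose $f$ is admissible and has a circuit. Every point of
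$$\Pi=\Big\{\mu\in\mathbb R_{\ge0}^E:\ \sum\mu_i=1,\ \sum\mu_i\nu_i=0\Big\}$$
has at least four nonzero coordinates. Hence $\Pi$ is a simple polytope of dimension $|E|-4$, and we have the usual Gale correspondence:

* The vertices of $\Pi$ are the circuits, and its edges join adjacent circuits.
* The circuits contained in $W$, if there are any, are the vertices of a face of dimension $|W|-4$.
* Depth is a linear function on $\Pi$.
* The complements of the circuits are the facets of the simplicial polytope dual to $\Pi$.

By Farkas' lemma, the union of two tetrahedra that are apart contains a circuit of negative depth.

Say that a tetrahedron $T$ lies *between* tetrahedra $T'$ and $T''$ if these are apart and both adjacent to $T$.

**Lemma 2.** *Let $f$ be admissible, and let $T$ lie between $T'$ and $T''$. Then every convex subfamily of $X(f)$ containing $T'$ and $T''$ contains $T$.*

*Proof.* The circuits in $T\cup T'\cup T''$ form a polygon in which $T',T,T''$ are consecutive. Another vertex of this polygon has negative depth. So the only path of tetrahedra from $T'$ to $T''$ in the polygon passes through $T$. ∎

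The next lemma combines several line shellings in the sense of Bruggesser and Mani [BM].

**Lemma 3.** *Let $f^0,\dots,f^k$ be admissible arrangements with the same labels and gradients. Suppose $X(f^j)\subseteq X(f^0)$ for all $j$, and put $R_j=X(f^0)\setminus X(f^j)$. Suppose that for $i\ne j$, each member of $R_i$ is apart from each member of $R_j$ in $f^0$. If $X=\bigcap_jX(f^j)$ is nonempty and omits some circuit, then $K(X)$ is a ball.*

*Proof.* Decrease all constant terms slightly and generically. This changes neither the families $X(f^j)$ nor the hypotheses, and removes zero depths and ties below. Let $\delta_j$ denote depth in $f^j$, and let $C$ be the family of circuits with $\delta_0<0$.

List $C$ by increasing $\delta_0$, followed by $R_1,\dots,R_k$. Order $R_j$ by the time $t\in(0,1)$ at which $(1-t)\delta_0+t\delta_j$ vanishes. We verify the shelling condition: if $T'$ precedes $T$, then some neighbour of $T$ contained in $T\cup T'$ precedes $T$.

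If $T\in C$, then $T$ does not minimize $\delta_0$ on the face of $\Pi$ given by $T\cup T'$. So it has a lower neighbour in that face.

Suppose $T\in R_j$, and let $\ell=(1-t)\delta_0+t\delta_j$ vanish at $T$. The circuits with $\ell<0$ are exactly those in $C$ and the earlier members of $R_j$. One of them is contained in $T\cup T'$. Indeed, either $T'$ is one, or $T'$ is apart from $T$ in $f^0$, in which case $T\cup T'$ contains a member of $C$. Hence $T$ has a neighbour in this face with $\ell<0$, as required.

The circuits outside $X$ therefore give a shellable proper subcomplex of a polytopal sphere. By Newman's theorem, $K(X)$ is a ball. ∎

## 3. Forcing two tetrahedra to have the same colour

A *tie* between tetrahedra $F$ and $F'$ is an arrangement $g$, not necessarily admissible, together with a list of its tetrahedra that includes $F$ and $F'$, with this property:

> If an admissible arrangement $f$ contains a sufficiently small perturbation of $g$, then every colouring of $X(f)$ that colours the whole list gives $F$ and $F'$ the same colour.

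A sufficiently small perturbation of a tie is again a tie. Ties can be concatenated by taking unions, with disjoint auxiliary labels.

**Lemma 4.** *Any two tetrahedra with disjoint label sets can be tied.*

*Proof.* We first tie $O+z$ to $O+z'$, where $O$ is a 3-set and the labels $z,z'$ carry the same function. The list consists of these two tetrahedra and all corners introduced below, with either $z$ or $z'$. We use only conditions that persist under small perturbations.

A *corner* of a tetrahedron $T$ is an adjacent tetrahedron $T'$ with $P(T')\subseteq P(T)$. By Lemma 2, two corners that are apart cannot both differ in colour from $T$.

Call a 3-set $U$ *split* if $U+z$ is red and $U+z'$ is blue. We use the following observation.

$(*)$ *Suppose $U$ is split, and $U_1+z$, $U_2+z$, $U+t$ are corners of $U+z$ that are pairwise apart. Then $U_1$ or $U_2$ is split.*

Indeed, if $U+t$ is blue, then both $U_1+z$ and $U_2+z$ are red, while at least one of $U_1+z'$ and $U_2+z'$ is blue. The case where $U+t$ is red is symmetric.

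Let $v$ be a vertex of $P(O+z)$ on the face $z=0$. After rescaling, use the three functions vanishing at $v$ as affine coordinates $x,y,z$. Choose the scale so that $\{x,y,z\ge0,\ x+y+z\le3\}$ is a very small corner. For $k=1,2,3$, add the functions
$$a_k=k-x-y-(4-k)z,$$
$$b_k=x+(\tfrac72-k)z-k+\tfrac1{10},\qquad c_k=y+(\tfrac72-k)z-k+\tfrac1{10},$$
and also $t=z-\frac14$. Put
$$O_k=\{x,y,a_k\},\qquad U_k=\{y,a_k,b_k\},\qquad V_k=\{x,a_k,c_k\}.$$

Each $O_k+z$ is a corner of $O+z$, with apex at height $z=k/(4-k)\ge\frac13$. The identity
$$a_k+b_k+y+\tfrac12z=\tfrac1{10}$$
shows that $U_k+z$ is a tetrahedron on which $y\le\frac1{10}$ and $z\le\frac15$. The inequality $b_k\ge0$ then gives $x\ge\frac25$. The symmetric bounds hold on $V_k+z$. So $U_k+z$, $V_k+z$ and $O_k+t$ are corners of $O_k+z$ that are pairwise apart.

Repeat this construction at a second vertex of the face $z=0$. Also add a small corner of $O+z$ at the vertex opposite that face.

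Suppose that $O+z$ and $O+z'$ have different colours, say $O$ is split. By $(*)$, at one of the two chosen vertices all three sets $O_k$ are split. By $(*)$ again, $U_k$ or $V_k$ is split for each $k$. After exchanging $x$ and $y$ if necessary, there are $j<k$ such that $U_j$ and $U_k$ are both split.

The circuit $U_j+z$ has exactly two neighbours contained in $U_j\cup U_k\cup\{z\}$, one using $b_k$ and one using $a_k$. The first is $\{a_j,b_k,y,z\}$. It has negative depth, since
$$a_j+b_k+y+(\tfrac12+k-j)z=\tfrac1{10}-(k-j)<0.$$
The second is $D=\{y,a_j,a_k,b_j\}$, since
$$\nabla b_j+\nabla y+(1-\lambda)\nabla a_j+\lambda\nabla a_k=0\qquad\text{for }\lambda=\frac1{2(k-j)}.$$

So the red path from $U_j+z$ to $U_k+z$ given by convexity passes through $D$. The blue path from $U_j+z'$ to $U_k+z'$ passes through the same $D$. This contradiction ties $O+z$ to $O+z'$.

By changing labels one at a time, we can tie any tetrahedron to a copy with disjoint labels. Since ties persist under perturbation, any two tetrahedra close to a given one can be tied. The space of ordered quadruples of affine functions forming a positively oriented tetrahedron is connected. Concatenating ties along a path proves the lemma. ∎

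## 4. The local configuration

Let $\Sigma=\{\nu\in\mathbb R^3:2\le|\nu|\le3\}$. From now on, a *triple* means three vectors of $\Sigma$ with sum zero. A triple spans a plane, since $2+2>3$.

### Templates

Fix a tetrahedron $F_*$ whose gradients have length $5/2$. For each triple $\tau=\{u,v,w\}$ we build a *template*, which is an arrangement with a sign attached to every label.

**Step 1.** Start with six *main* labels $a^\pm,b^\pm,c^\pm$. They have the indicated signs and carry the functions
$$a=\langle u,q\rangle+1,\qquad b=\langle v,q\rangle+1,\qquad c=\langle w,q\rangle+1.$$
Choose a nonzero vector $e\perp\tau$, and add $z_1=\langle e,q\rangle-1$ and $z_2=-\langle e,q\rangle-1$. The two half-prisms $\{a,b,c,z_i\ge0\}$ are disjoint.

At each of their six vertices, add a function cutting off a small tetrahedron, so that these six tetrahedra are pairwise apart. Each uses two of $a,b,c$. Allowing all signs on those two labels gives 24 *end tetrahedra*.

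**Step 2.** Tie each end tetrahedron to $F_*$, and let $\mathcal F$ be the union of the lists. Rescale every non-main function so that its gradient has length $5/2$, and give it the sign $+$.

**Step 3.** A *partner* of a label $x$ is a new label $s$ of the opposite sign, with $|\nu_s|=5/2$ and $\angle(\nu_x,\nu_s)=120^\circ$. For $\nu_x\in\Sigma$, we have $|\nu_x+\nu_s|^2\in[\frac{21}4,\frac{31}4]$. So $\nu_x+\nu_s$ lies in the interior of $\Sigma$.

Suppose $i,j,k$ belong to a tetrahedron and $\angle(\nu_i,\nu_j)>60^\circ$. The open cone spanned by $\nu_i,\nu_j,\nu_k$ then contains a vector at angle $60^\circ$ from $\nu_i$. Using its negative as a gradient, we can cut off an arbitrarily small corner $\{i,j,k,s\}$ with $s$ a partner of $i$.

Each $F\in\mathcal F$ has two labels $x,y$ whose gradients form an obtuse angle. Cut off small corners at both ends of the edge $x=y=0$, using partners of $x$. Then $F$ lies between these corners.

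Write such a corner as $\{x,s,y,y'\}$. Any three of its gradients are independent. By the strict spherical triangle inequality, each of $\nu_y,\nu_{y'}$ makes an angle greater than $60^\circ$ with $\nu_x$ or $\nu_s$. So this corner lies between two further corners $\{x,s,y,s'\}$ and $\{x,s,y',s''\}$, where $s',s''$ are new partners of $y,y'$.

Call these last corners *anchors*. Each anchor consists of two labels of $F$ and a partner of each. This completes the template.

The following properties persist under small perturbations of the gradients, as long as the main gradients still form a triple:

* all the ties, tetrahedra, apartness and betweenness relations above;
* the two half-prisms are disjoint, and $\nu_{z_1},\nu_{z_2}$ lie on opposite sides of the plane of $\tau$;
* all non-main gradients, and all sums $\nu_x+\nu_s$ for partners, lie in the interior of $\Sigma$.

The space of triples is compact. Hence there are $\rho>0$ and $M$ such that every triple has a (possibly perturbed) template with at most $M$ labels that keeps these properties whenever its non-main gradients move by less than $\rho$.

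### A finite set of gradients

Choose $\xi_1,\xi_2\in\mathbb R^3$ with six algebraically independent coordinates, and put $\xi_3=-\xi_1-\xi_2$. For a large integer $n$, let $N$ be the union of the three *classes* $\Sigma\cap(\xi_j+\frac1n\mathbb Z^3)$. Then $N$ contains a triple, and:

**(N)** *If at most three distinct vectors of $N$ have $0$ in their convex hull, then they form a triple.*

To see this, note that any two distinct vectors of $N$ are linearly independent. Let $u_1,u_2,u_3$ be distinct and linearly dependent. If $u_1,u_2$ lie in one class and $u_3$ in another, then $\det(u_1,u_2-u_1,u_3)\ne0$ by algebraic independence, which is impossible. If all three lie in one class, then $\det(u_1,u_2-u_1,u_3-u_1)=0$ forces them onto an affine line, and this line misses $0$. If they lie in three classes, their sum $r$ is rational, and $\det(u_1,u_2,r)=0$ forces $r=0$.

### Doubling

Fix a vector $\beta$ outside the planes of all triples in $N$. Let $(g_i)$ be an arrangement with gradients in $N$. Its *double* has labels $i^\pm$ and functions $g_i\pm\eta\langle\beta,q\rangle$. We call the gradient of $g_i$ the *base vector* of $i^\pm$. The following hold for all sufficiently small $\eta>0$.

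**(D1)** *The double is admissible.* Otherwise, let $\eta\to0$ in a convex dependency of at most three labels. By (N), their base vectors form a triple and the coefficients $\mu_i$ tend to $1/3$. The component normal to the plane of the triple gives $\sum\pm\mu_i=0$, which is impossible in the limit.

**(D2)** *The family of circuits does not depend on $\eta$. The coefficients of each circuit converge, as $\eta\to0$, to a convex dependency $\mu^*$ of its base vectors.* This holds because the relevant determinants are polynomials in $\eta$, and the coefficients are bounded rational functions of $\eta$.

**(D3)** *Suppose three labels have base vectors forming a triple with plane $L$, and their gradients sum to $-\eta\beta$. A fourth label with base vector outside $L$ completes a circuit exactly when that vector is on the same side of $L$ as $\beta$.* Indeed, writing $\beta=\lambda_1\nu_1+\lambda_2\nu_2+\lambda\nu_4$, the unique dependency is $(1+\eta\lambda_1,\,1+\eta\lambda_2,\,1,\,\eta\lambda)$. The same holds with $-\beta$ in place of $\beta$.

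If the gradients of $g_i,g_j,g_k$ form a triple, we call $\{i^+,j^-,k^+,k^-\}$ a *needle* over that triple. It is a circuit with coefficients $(\frac13,\frac13,\frac16,\frac16)$ and depth $\frac13(g_i+g_j+g_k)$. Permuting $i,j,k$ gives six needles.

**Proposition 5.** *Let $n$ be large enough. For any triples $\tau,\tau'\subseteq N$ there are a set $N'$ with $\tau\cup\tau'\subseteq N'\subseteq N$ and a function $h:N'\to\mathbb R$ such that:*

1. *The sum of $h$ over every triple in $N'$ is positive.*
2. *Let $f$ be the double of $(\langle\nu,q\rangle+h(\nu))_{\nu\in N'}$, with $\eta$ small. Every colouring of $X(f)$ that colours all needles is constant on the set of all needles over $\tau$ or $\tau'$.*

*Proof.* **Choice of $N'$ and $h$.** Take templates for $\tau$ and $\tau'$. They share the labels of $F_*$ and the main labels over $\tau\cap\tau'$, and no others. Starting from $\tau\cup\tau'$, move the non-main gradients into $N$ one at a time, each by less than $\rho$. Treat the partners last.

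For a label that is not a partner, avoid the vectors already chosen and the negatives of their pairwise sums. For a partner $s$ of $x$, choose $\nu_s$ in a class different from that of $\nu_x$. Add both $\nu_s$ and $-\nu_x-\nu_s$, which also lies in $N$, and require both to avoid those same forbidden values.

The number of excluded choices is bounded in terms of $M$. So all choices are possible once $n$ is large, uniformly in $\tau$ and $\tau'$. Let $N'$ be the resulting set. Every triple in $N'$ either lies in $\tau\cup\tau'$, or is $\{\nu_x,\nu_s,-\nu_x-\nu_s\}$ for a partner $s$ of $x$.

Choose $\theta>0$ smaller than the depth of every anchor. For each partner $s$ of $x$, add the function $\theta-x-s$. There is now exactly one function for each $\nu\in N'$. Let $h(\nu)$ be its constant term. The sum of $h$ over a triple is $3$ or $\theta$, which proves (1).

Send a template label with gradient $\nu$ and sign $\sigma$ to the label $\nu^\sigma$. In this way $f$ contains small perturbations of both templates. Consider a colouring of $X(f)$ that colours all needles.

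**Every anchor is coloured.** Let $G=\{x,s,y,s'\}$ be an anchor. Put $t=\theta-x-s$ and $t'=\theta-y-s'$. Partners have opposite signs, so
$$Q=\{x,s,t^+,t^-\},\qquad Q'=\{y,s',t'^+,t'^-\}$$
are needles. By convexity, a coloured path joins them inside $Q\cup Q'$. Some member $T$ of this path has two labels in each needle. We show that $T=G$.

The base vectors of $T$ contain no triple. By (N), they are four distinct vectors, and the limit dependency $\mu^*$ of $T$ is positive on all four.

Let $\alpha$ and $\delta$ be the coefficients and depth of $G$ before doubling. The dependencies among the six base vectors of $Q\cup Q'$ form a 3-dimensional space, so
$$\mu^*=\lambda\alpha+\kappa\,\mathbf 1_{\{x,s,t\}}+\kappa'\,\mathbf 1_{\{y,s',t'\}}\qquad\text{with }\kappa,\kappa'\ge0.$$
Exactly one coordinate of $\mu^*$ vanishes in each of the two triples. This excludes $\lambda=0$. If $\lambda>0$, it forces $\kappa=\kappa'=0$, so $T=G$.

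If $\lambda<0$, it forces $\kappa=|\lambda|\max(\alpha_x,\alpha_s)$ and $\kappa'=|\lambda|\max(\alpha_y,\alpha_{s'})$. The depth of $T$ then tends to
$$\lambda\delta+\theta(\kappa+\kappa')\le|\lambda|(\theta-\delta)<0.$$
For small $\eta$, this contradicts $T\in X(f)$.

**The end tetrahedra have one colour.** By Step 3 and Lemma 2, every member of $\mathcal F$ is coloured, in both templates. By Step 2, all end tetrahedra have the colour of $F_*$, say red.

**The needles over $\tau$ and $\tau'$ are red.** By symmetry, it suffices to treat $Q=\{a^+,b^-,c^+,c^-\}$. Number $z_1,z_2$ so that $\nu_{z_1}$ is on the same side of the plane of $\tau$ as $\beta$. By (D3),
$$Q_1=\{a^+,b^-,c^-,z_1\},\qquad Q_2=\{a^+,b^-,c^+,z_2\}$$
are circuits, and their depths tend to $1$. They are apart because the half-prisms are disjoint.

So $Q$ lies between $Q_1$ and $Q_2$. Each $Q_i$ lies between two end tetrahedra. By Lemma 2, $Q$ is red. ∎

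## 5. The global construction

Let $\tau_1,\dots,\tau_m$ be all the triples in $N$. Choose nonzero vectors $w_k\perp\tau_k$, with lengths increasing so fast that the points
$$p_r=\sum_kr_kw_k,\qquad r\in\{1,\dots,2m\}^m,$$
are distinct. Let $\phi(r)\in\{1,\dots,2m\}$ be the residue of $\sum_k r_k$ modulo $2m$, and put $k(r)=\lceil\phi(r)/2\rceil$. Apply Proposition 5 to $\tau_1$ and $\tau_{k(r)}$, obtaining $N_r$ and $h_r$.

Let $\mathcal G$ be the set of all functions $\langle\nu,q-p_r\rangle$, for all $\nu\in N$ and all $r$. Here equal functions are identified. Our label set is $E=\mathcal G\times\{+,-\}$.

Call $g\in\mathcal G$ *local at $r$* if $g=\langle\nu,q-p_r\rangle$ with $\nu\in N_r$. In that case put $h_r(g)=h_r(\nu)$. Otherwise put $h_r(g)=H$, a large constant. Define arrangements
$$f^0_{g^\pm}=g+\varepsilon\pm\eta\langle\beta,q\rangle,\qquad
f^r_{g^\pm}=g+\varepsilon h_r(g)\pm\eta\langle\beta,q-p_r\rangle.$$
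We choose first $H$ large, then $\varepsilon>0$ small, and then $\eta>0$ small. These arrangements have the same gradients, and they are admissible by (D1). Put
$$X=\bigcap_rX(f^r).$$

Substitute $q=p_r+\varepsilon q'$ in $f^r$ and divide by $\varepsilon$. On the labels local at $r$, this gives exactly the double in Proposition 5. So every colouring of $X$ restricts to a colouring for that double.

Let $\mathcal Q(r,k)$ be the six needles on the functions $\langle\nu,q-p_r\rangle$ with $\nu\in\tau_k$. Since $w_k\perp\tau_k$, the family $\mathcal Q(r,k)$ does not depend on the coordinate $r_k$. Let $\mathcal Q$ be the union of all these families.

**Lemma 6.** *The complex $K(X)$ is a ball with vertex set $E$, and $\mathcal Q\subseteq X$.*

*Proof.* Let $T$ be a circuit with limit dependency $\mu^*$. Write $g_i$ for the function in $\mathcal G$ underlying a label $i$, and let $\Delta$ be the constant $\sum\mu_i^*g_i$. As $\eta\to0$, the depths of $T$ in $f^0$ and $f^r$ tend to
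$$\Delta+\varepsilon\qquad\text{and}\qquad\Delta+\varepsilon\sum_i\mu_i^*h_r(g_i),$$
respectively. If $\Delta\ne0$, all these depths have the sign of $\Delta$. If $\Delta=0$, then $T\in X(f^0)$. Hence $X(f^r)\subseteq X(f^0)$.

Suppose $T\in X(f^0)\setminus X(f^r)$. Then $\Delta=0$ and
$$\sum_i\mu_i^*h_r(g_i)\le0.$$
Since $H$ is large, every label in the support of $\mu^*$ is local at $r$.

The base vectors of this support span $\mathbb R^3$. Otherwise, by Carathéodory's theorem and (N), their dependency would be a nonnegative combination of the relations given by triples in $N_r$. The displayed sum would then be positive by Proposition 5(1).

So $T$ is already a circuit for the unperturbed functions $g_i$, and these all vanish at $p_r$. Its tetrahedron in $f^0$ therefore shrinks to $p_r$ as $\varepsilon,\eta\to0$. The points $p_r$ are distinct, so the apartness hypothesis of Lemma 3 holds.

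A member of $\mathcal Q$ has $\Delta=0$ and coplanar base vectors. By the above, it lies in every $X(f^r)$. Thus $\mathcal Q\subseteq X$.

The local configurations contain circuits of negative depth, so $X$ omits some circuit. By Lemma 3, $K(X)$ is a ball. Finally, the two needles belonging to an anchor have disjoint label sets, so every label is a vertex of $K(X)$. ∎

**Lemma 7.** *The family $\mathcal Q$ is inseparable in $X$.*

*Proof.* Take a colouring that colours all of $\mathcal Q$. By Proposition 5(2), it is constant on $\mathcal Q(r,1)\cup\mathcal Q(r,k(r))$ for every $r$. Let $\chi(r)$ be this colour. It does not depend on $r_1$.

Fix $r$ and $k\ge2$. Change $r_1$ so that $\phi(r)=2k-1$. Let $r'$ arise from $r$ by increasing $r_k$ by one modulo $2m$. Then $k(r)=k(r')=k$ and $\mathcal Q(r,k)=\mathcal Q(r',k)$, so $\chi(r)=\chi(r')$. It follows that $\chi$ is constant.

For any family $\mathcal Q(r,k)$, we may change $r_k$ so that $k(r)=k$. So that family also has the constant colour. ∎

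By Lemmas 1, 6 and 7, $K(X)$ is a non-constructible ball of dimension $|E|-5$ with $|E|$ vertices.

**Adding labels.** We may add new labels with any gradients that preserve admissibility. Give them very large constant terms in $f^0$ and in every $f^r$. Then every circuit containing a new label has positive depth in all these arrangements. So Lemma 3 still applies, and all these circuits belong to the enlarged family $X$. The members contained in the original label set are unchanged, so $\mathcal Q$ remains inseparable. Repeating existing gradients gives examples in every larger dimension.

**Proof of Theorem (b).** Choose a minimal $Y$ with $\mathcal Q\subseteq Y\subseteq X$ and $K(Y)$ a ball. It lies in the boundary of the polytope dual to $\Pi$, and every label is a vertex because $\mathcal Q\subseteq Y$. It is not constructible by Lemma 1. A partition of its facets into two balls would be a colouring. One part would then contain $\mathcal Q$, contradicting minimality. ∎

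## 6. Non-realizability

We prove Theorem (a) by adding labels and making bistellar moves that leave the members contained in the old label set unchanged. By Lemma 1, the resulting ball is still non-constructible.

**New labels.** Choose a generic vector $\nu$. For each nonempty proper subset $I\subset\{1,\dots,6\}$, choose a generic vector $u_I$. Let $L_I$ be the plane spanned by $\nu$ and $u_I$, with normal $n_I$. Add a set $A=\{a_1,\dots,a_6\}$ of labels with gradient $\nu$. For each $I$, add labels $b_I,c_I$ with gradients
$$u_I\qquad\text{and}\qquad-\nu-u_I-\zeta n_I.$$

At $\zeta=0$, the only labels with gradients in $L_I$ are those of $Z_I=A\cup\{b_I,c_I\}$. Divide the remaining labels into $E_I^+$ and $E_I^-$ according to their side of $L_I$, with $n_I$ on the positive side.

At $\zeta=0$, the only positively dependent sets of at most three labels are the sets $\{a_j,b_I,c_I\}$. These become linearly independent for $\zeta>0$. So the gradients are admissible for small $\zeta>0$. Fix such a $\zeta$ and enlarge $X$ as in Section 5. Then:

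(i) Every member of $X$ contained in $Z_I\cup E_I^+$, or in $Z_I\cup E_I^-$, contains $b_I$, $c_I$ and some $a_j$. This holds because its limit dependency as $\zeta\to0$ must be supported in $L_I$.

(ii) The members of $X$ containing $\{a_j,b_I,c_I\}$ are exactly those with fourth label in $E_I^+$. This is the computation in (D3), together with the fact that a circuit cannot repeat a gradient.

**The moves.** Fix $I$, and write $O_j=\{a_j,b_I,c_I\}$. We process the labels $a_i$, $i\in I$, one at a time. Let $A'$ be the set already processed. We maintain (i) and the following invariant: the members containing $O_j$ are exactly the sets $O_j+y$ with
$$y\in E_I^-\cup(A\setminus A')\quad\text{if }a_j\in A',\qquad\qquad y\in E_I^+\cup A'\quad\text{if }a_j\notin A'.$$
At the start this is (ii). To process $a_i$, put
$$Y^+=E_I^+\cup A',\qquad Y^-=E_I^-\cup\big(A\setminus(A'+a_i)\big).$$
The sets $O_i,Y^+,Y^-$ partition the labels. By (i) and the invariant, the members contained in $O_i\cup Y^+$ are exactly the sets $O_i+y$ with $y\in Y^+$. No member is contained in $O_i\cup Y^-$.

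Thus the face $Y^-$ has link $\partial Y^+$, and $Y^+$ is not a face. The bistellar move replacing $Y^-*\partial Y^+$ by $\partial Y^-*Y^+$ is therefore legal, and it preserves the PL type. It replaces the members $O_i+y$, $y\in Y^+$, by the members $O_i+y$, $y\in Y^-$. This maintains (i) and the invariant.

The moves for $I$ do not affect (i) or the invariant for any $J\ne I$. Indeed, every member added or removed contains $b_I$ and $c_I$, which lie on opposite sides of $L_J$, and it cannot also contain both $b_J$ and $c_J$.

After processing every $I$, we have a non-constructible $d$-ball $K(X')$ with $d+5$ vertices such that
$$\{b_I,c_I,a_i,a_j\}\in X'\qquad\text{whenever }i\in I,\ j\notin I.\tag{1}$$

**There is no linear embedding.** Suppose $K(X')$ is linearly embedded in $\mathbb R^d$. The affine dependencies of its vertices form a 4-dimensional space $\Lambda$. Let $\gamma_e\in\Lambda^*$ be the coordinate functional of the label $e$. Facets are affinely independent, so $(\gamma_e)_{e\in T}$ is a basis for each $T\in X'$.

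Let $O+y$ and $O+y'$ be adjacent members of $X'$. The vertices $y,y'$ lie on opposite sides of the common ridge of the two corresponding facets. So a nonzero dependency vanishing on $O$ has coefficients of the same sign at $y$ and $y'$. Equivalently, $\det(\gamma_O,\gamma_y)$ and $\det(\gamma_O,\gamma_{y'})$ have the same sign.

By (1), for each fixed $I$ the numbers
$$\det(\gamma_{b_I},\gamma_{c_I},\gamma_{a_i},\gamma_{a_j}),\qquad i\in I,\ j\notin I,$$
are therefore nonzero and all of one sign.

Apply Radon's theorem to the six points $\gamma_{a_1},\dots,\gamma_{a_6}$ of the 4-dimensional space $\Lambda^*$. It gives a nonempty proper subset $I$ and equal convex combinations
$$\sum_{i\in I}\lambda_i\gamma_{a_i}=\sum_{j\notin I}\lambda_j\gamma_{a_j}.$$
Since the determinant is multilinear and alternating,
$$0=\sum_{i\in I,\ j\notin I}\lambda_i\lambda_j\det(\gamma_{b_I},\gamma_{c_I},\gamma_{a_i},\gamma_{a_j}).$$
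The right side is nonzero, a contradiction. The construction applies in every sufficiently large dimension, which proves Theorem (a). ∎
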